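\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\GG{\mathbb{G}}
\def\PP{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\numberwithin{equation}{section}

\begin{document}

\title{\textbf{On Lagrangian three-forms and the universality of the KP hierarchies}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lagrangian multiform theory defines integrability by a closure relation on a multi-time. We determine what this relation forces in three dimensions. Consider an autonomous scalar equation of any order in three continuous or discrete variables, near a constant solution whose dispersion surface is irreducible, is not ruled and has no translation symmetry. We prove that if it admits one nontrivial extra time, then it is either formally linearisable or is obtained by a formal substitution from a KP, BKP or CKP hierarchy on an algebraic curve. The curve, the tau function and all further flows are constructed from the equation. If the linear part controls the nonlinear terms, the result is explicit and convergent. The field of a nonlinearisable equation is then an analytic function of $\log\tau$, or of a first or second Miwa difference of $\log\tau$, and the curve is rational or elliptic.
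\end{abstract}

\section{Introduction}

Lagrangian multiform theory, initiated in \cite{LN}, describes a $d$-dimensional integrable system by a $d$-form on a larger multi-time which is closed on solutions. One hopes that this closure relation is strong enough to single out the integrable systems, and so it is natural to ask for all of its solutions. For $d=1$ the answer is known. Building on \cite{Su}, Caudrelier and Harland \cite{CH} identify Lagrangian one-forms with families of Poisson commuting Hamiltonians, and they propose to extend their geometric description to field theories. In this article we address the classification question for scalar field theories with $d=3$.

The evidence suggests a very rigid answer. The known Lagrangian three-forms for dispersive equations \cite{LNQ,SNC1,SNC2,Nij,XFP1} are all tied to the Kadomtsev--Petviashvili (KP) hierarchy. Classifications within a fixed ansatz keep returning KP and its orthogonal and symplectic versions BKP and CKP \cite{JM}. This is seen for lattice equations on the octahedron \cite{ABS}, for symmetric multi-affine equations on the cube \cite{TW}, and for dispersive deformations of several families of dispersionless equations \cite{FMN,XFP2}. To our knowledge, no theorem explains this without a restriction on the order or on the stencil.

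The closest general results are due to Zakharov and Schulman \cite{ZS1,ZS2}. They showed that an extra conservation law forces a scattering amplitude to vanish unless the dispersion law is ``degenerative'' for the process in question, and that in two space dimensions this exception essentially concerns only processes with three waves. They also found a family of degenerative laws, the surfaces $\Gamma-\Gamma$ of chords of a space curve $\Gamma$, which contains the law of KP. This does not give a classification. There are other degenerative laws, such as that of Rossby waves \cite{BNZ,BF}, and the dispersion law does not determine the nonlinear terms. We overcome both problems by studying how the poles of multi-wave solutions intersect. Our main results are:

\begin{enumerate}
\item A universality theorem: a dispersive scalar equation with one extra time is either formally linearisable, or of KP, BKP or CKP type (Theorem \ref{thm:main});
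\item A characterisation of these equations as exactly those with no scattering of four or more waves (also Theorem \ref{thm:main});
\item An explicit list, up to analytic point transformations, of the possible fields when the linear part controls the nonlinearity (Theorem \ref{thm:tame}). This covers dispersive analytic lattice equations on any stencil, as long as every point of the stencil occurs in the linear part.
\end{enumerate}

The word \emph{dispersive} is defined in Section \ref{sec:waves}. It excludes reducible symbols and ruled dispersion surfaces, and we make no claim about these. The variational structure is used only through Proposition \ref{prop:sources}, so the results also hold for multidimensionally consistent equations with no Lagrangian.

Several tools come from elsewhere. Step (2) of the proof is a version of the argument of \cite{ZS1,ZS2}, written in the symbolic language of \cite{MN}. The summation of multi-wave expansions into determinants goes back to Rosales \cite{Ro}, and we present the KP hierarchies as in direct linearisation \cite{FN}. That a vanishing four-point amplitude imposes a Jacobi-type identity on the cubic vertex is familiar for self-dual theories \cite{Po}. Describing fields by a recursion for residues is the idea of the form factor approach \cite{Sm}.

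In Section \ref{sec:two} we introduce equations with an extra time and the KP hierarchies, and state the universality theorem. Section \ref{sec:proof} proves it. In Section \ref{sec:tame} we derive the explicit list and give examples. Section \ref{sec:ccl} collects some open questions.

\section{Two classes of equations}\label{sec:two}

\subsection{Dispersive equations and multi-wave solutions}\label{sec:waves}

Let $t=(t^1,t^2,t^3)$, where each $t^\mu$ runs over $\RR$ or over $\ZZ$. Plane waves $e^{k\cdot t}$ are labelled by a three-dimensional group $\GG$, with a factor $\CC$ for each continuous variable and a factor $\CC/2\pi i\ZZ$ for each discrete one. A \emph{polynomial} on $\GG$ is a polynomial in the continuous components $k^\mu$ and a Laurent polynomial in the exponentials $z^\mu=e^{k^\mu}$ of the discrete ones. It defines a differential-difference operator by $Q(\partial)e^{k\cdot t}=Q(k)e^{k\cdot t}$. A \emph{general} point is one outside a proper algebraic subset.

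We consider an autonomous equation for one complex field, expanded about the solution $u=0$:
\begin{equation}\label{eq}
E[u]=P(\partial)u+\sum_{r\geq2}\frac1{r!}F_r(u,\dots,u)=0.
\end{equation}
Each $F_r$ is a symmetric multilinear differential-difference operator, with polynomial symbol $F_r(k_1,\dots,k_r)$. The series may be formal. The \emph{dispersion surface} is $V=\{P=0\}\subset\GG$.

\begin{definition}
Equation \eqref{eq} is \emph{dispersive} if $P$ is irreducible, no nonzero translation preserves $V$, and no open piece of $V$ is swept out by straight segments in the coordinates $k^\mu$.
\end{definition}

We assume this throughout. For differential equations the second condition follows from the third. For lattice equations the third follows from the second, because the Zariski closure of a segment is a coset of a subtorus and there are only countably many subtori. Developable surfaces are ruled, so the second fundamental form of $V$ is nondegenerate at a general point, and the Gauss map is a local isomorphism there. In particular $V+V$ is dense in $\GG$.

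Take $k_1,\dots,k_n\in V$ and put $e_i=\varepsilon_ie^{k_i\cdot t}$, where the $\varepsilon_i$ commute and $\varepsilon_i^2=0$. For nonempty $I\subset\{1,\dots,n\}$ write $k_I=\sum_{i\in I}k_i$ and $e_I=\prod_{i\in I}e_i$. The \emph{multi-wave solution} of \eqref{eq} is $u=\sum_IS_Ie_I$, where $S_{\{i\}}=1$ and
\begin{equation}\label{rec}
P(k_I)\,S_I=-\sum_{I=J_1\sqcup\dots\sqcup J_r}F_r(k_{J_1},\dots,k_{J_r})\,S_{J_1}\cdots S_{J_r}.
\end{equation}
The sum is over unordered partitions into $r\geq2$ blocks. This defines symmetric rational functions $S_n=S_{\{1,\dots,n\}}$ on $V^n$. The last denominator in $S_n$ vanishes on the \emph{resonance variety}
\[
\cR_n=\{(k_1,\dots,k_n)\in V^n:\ k_0:=k_1+\dots+k_n\in V\}.
\]
The polar part of $S_n$ along $\cR_n$ is the classical scattering amplitude of $n+1$ waves. We call \eqref{eq} \emph{formally linearisable} if every $S_n$ is the restriction of a polynomial. In that case $u=v+\frac12S_2(v,v)+\dots$ is a formal local substitution applied to the solution $v=\sum e_i$ of $P(\partial)v=0$.

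\subsection{Extra times}

Consider a finite system of equations of the same kind in $N\geq4$ variables, for $u$ and possibly some auxiliary fields, which includes \eqref{eq}. Its linear part is a matrix $\tilde P(\tilde k)$, where $\tilde k=(k,\omega)$ and $\omega$ has $N-3$ components. Let $\tilde V=\{\tilde k:\ker\tilde P(\tilde k)\neq0\}$.

\begin{definition}\label{def:extra}
The system provides an \emph{extra time} for \eqref{eq} if the following hold.
\begin{itemize}
\item[(E1)] $\tilde V$ has dimension two. It has a component $\tilde V_0$ which dominates $V$ and whose general point carries a plane wave with $u$-component equal to $1$.
\item[(E2)] On $\tilde V_0$, some component of $\omega$ is not locally an affine function of $k$.
\item[(E3)] Let each of $k_1,\dots,k_n$ be a general point of $V$, and choose such plane waves holomorphically near each of them. If $\tilde k_I\notin\tilde V$ for all $|I|\geq2$, then they extend to a multi-wave solution of the system whose coefficients are holomorphic near $(k_1,\dots,k_n)$.
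\end{itemize}
\end{definition}

Condition (E1) says that the system prescribes how waves evolve in the new directions. Condition (E2) excludes translations and rescalings of $u$. Condition (E3) is a weak form of compatibility, implied by each of the two usual ones.

\begin{proposition}\label{prop:sources}
Assume {\rm(E1)}. Then {\rm(E3)} holds in each of the following cases.
\begin{itemize}
\item[(i)] The system is $E[u]=E'[u]=0$ in four variables, and there is a Lagrangian three-form $L$ whose exterior derivative has coefficient $E\,E'$.
\item[(ii)] The system is multidimensionally consistent. That is, there is a set of derivatives and shifts of the fields at the origin whose values can be prescribed freely, in any nilpotent ideal of coefficients, and determine a unique solution as a formal Taylor series in the continuous variables.
\end{itemize}
\end{proposition}

Case (i) is the closure relation in its double zero form \cite{SNC1}.

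\begin{proof}
We use induction on $n$. The coefficients for proper subsets $I$ are known, and they are unique because $\tilde P(\tilde k_I)$ is injective for $|I|\ge2$. The truncated sum solves the system up to an error $\beta\,e_1\cdots e_n$ with $\beta$ holomorphic. Writing $\tilde k=\sum\tilde k_i$, we need a holomorphic $S$ with $\tilde P(\tilde k)S=-\beta$.

(i) The Euler operator annihilates $EE'$, so $\ell_E^*(E')+\ell_{E'}^*(E)=0$, where $\ell^*$ is the adjoint of the linearisation. Let $P'$ be the symbol of the linear part of $E'$. The linear part of the identity, and its value on the truncated sum, give
\[
P(-k)P'(\tilde k)+P'(-\tilde k)P(k)=0,\qquad P(-k)\beta_2+P'(-\tilde k)\beta_1=0 .
\]
Since $P(-k)$ is not identically zero on $V^n$, it follows that $P(k)\beta_2=P'(\tilde k)\beta_1$. One of $P(k),P'(\tilde k)$ is nonzero at the given point, so $S=-\beta_1/P$ or $S=-\beta_2/P'$ works.

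(ii) The solution with the same initial data as the truncated sum differs from it by $\varepsilon_1\cdots\varepsilon_nw$, where $\tilde P(\partial)w=-\beta e^{\tilde k\cdot t}$. Choose a maximal minor $D$ of $\tilde P$ which is nonzero at the given point, and a polynomial matrix $\Lambda$ with $\Lambda\tilde P=D\cdot\mathrm{Id}$. Then $(D-\tilde P\Lambda)\tilde P=0$. Applying $(D-\tilde P\Lambda)(\partial)$ to the equation for $w$ gives $D\beta=\tilde P\Lambda\beta$, so $S=-\Lambda\beta/D$ works.
\end{proof}

\subsection{The KP hierarchies}\label{sec:KP}

Let $\Gamma$ be a smooth irreducible affine curve, with a regular function $x$ such that $dx$ has no zeros. We write $x_{ab}=x(a)-x(b)$, and $\Delta$ for the diagonal of $\Gamma\times\Gamma$. A \emph{wave} is a pair $(a,b)\in\Gamma\times\Gamma$. There are three types of hierarchy.

In type A we put $\kappa=1$. In types B and C the curve has an involution $a\mapsto a^*$ with $x(a^*)=-x(a)\neq0$, and each wave has a \emph{mirror} $\iota(a,b)=(b^*,a^*)$. We put $\theta=-1$, $\kappa=x$ in type B, and $\theta=1$, $\kappa=1$ in type C.

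A \emph{kernel} is a function $K(b,a)$ which is regular off $\Delta$, has the simple pole $\kappa(b)/x_{ba}$ along $\Delta$, and in types B and C satisfies $K(a^*,b^*)=\theta K(b,a)$. Kernels exist because $\Gamma\times\Gamma$ is affine and the symmetry can be obtained by averaging.

Take waves $(a_i,b_i)$ with amplitudes $e_i$. In types B and C, add their mirrors to the list, with amplitudes $\theta e_i$. For regular functions $g,h$ on $\Gamma$ define
\begin{equation}\label{tau}
M_{ij}=K(b_i,a_j)e_j,\qquad \tau=\det(1-M),\qquad U_{g,h}=\sum_{i,j}g(a_i)\,e_i\,(1-M)^{-1}_{ij}\,h(b_j).
\end{equation}
We call $\log\tau$ and the $U_{g,h}$ the \emph{KP fields}. In type A, the coefficients of $e_1\cdots e_n$ in $U_{g,h}$ and in $\log\tau$ are
\begin{equation}\label{chains}
\sum g(a_1)K(b_1,a_2)\cdots K(b_{n-1},a_n)h(b_n),\qquad -\frac1n\sum K(b_1,a_2)\cdots K(b_n,a_1),
\end{equation}
summed over all orderings of the waves. In types B and C one applies $\prod_i(1+\theta\iota_i)$ to these expressions, where $\iota_i$ replaces the $i$th wave by its mirror.

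Each regular function $\lambda$ on $\Gamma$, odd in types B and C, defines a flow $\partial_\lambda e_i=(\lambda(a_i)-\lambda(b_i))e_i$. These flows commute. Writing $(\lambda(a)-\lambda(b))K(b,a)=\sum_rg_r(a)h_r(b)$, we read off from \eqref{chains} the closed system
\begin{equation}\label{riccati}
\partial_\lambda U_{g,h}=U_{\lambda g,h}-U_{g,\lambda h}+\sum_rU_{g,h_r}U_{g_r,h},\qquad \partial_\lambda\log\tau=-\sum_rU_{g_r,h_r}.
\end{equation}
This is the \emph{KP hierarchy of type A, B or C on $\Gamma$}. When $\Gamma$ is an open subset of the $x$-line and $a^*=-a$, the \emph{standard} kernels are
\begin{equation}\label{standard}
K=\frac1{b-a}\quad\text{(types A and C)},\qquad K=\frac{a+b}{2(b-a)}\quad\text{(type B)}.
\end{equation}
They give the usual soliton solutions of KP, CKP and BKP \cite{JM,FN}. In type B our $\tau$ is the square of the usual Pfaffian.

\begin{definition}
Equation \eqref{eq} is \emph{of KP type} if there are a KP hierarchy of type A, B or C, a morphism $\gamma:\Gamma\to\GG$ (odd in types B and C) such that $\gamma(\Gamma)-\gamma(\Gamma)$ is a dense subset of $V$, a nonzero rational function $f$ on $\Gamma\times\Gamma$, and a formal power series $\Phi$ such that, for every $n$,
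\begin{equation}\label{subst}
\sum_IS_I\prod_{i\in I}f(a_i,b_i)\,e_i=\Phi(\log\tau,U_{g,h}),\qquad k_i=\gamma(a_i)-\gamma(b_i).
\end{equation}
Each homogeneous part of $\Phi$ is a polynomial in finitely many KP fields.
\end{definition}

Thus one fixed substitution $\Phi$ turns the solitons of the hierarchy into the multi-wave solutions of \eqref{eq}. The function $f$ only normalises the amplitudes.

\begin{theorem}\label{thm:main}
For a dispersive equation \eqref{eq}, consider the following properties.
\begin{itemize}
\item[(a)] It admits an extra time.
\item[(b)] For every $n\geq3$, the function $S_n$ has no pole along any component of $\cR_n$.
\item[(c)] It is formally linearisable or of KP type.
\end{itemize}
Then {\rm(a)} implies {\rm(b)}, and {\rm(b)} is equivalent to {\rm(c)}.
\end{theorem}

In particular, for a nonlinearisable equation one extra time brings with it all the flows \eqref{riccati}.

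\section{Proof of universality}\label{sec:proof}

The proof has five steps. Step (1) describes the resonance varieties and Step (2) shows that (a) implies (b). Assuming (b), Step (3) constructs the curve, Step (4) determines the residue of $S_2$ and with it the type, and Step (5) constructs $\Phi$.

\subsection{Resonances}

\textbf{Step (1)}: We first show that the components of $\cR_n$ are in general position.

\begin{lemma}\label{lem:dim}
Let $Z$ be an irreducible component of $\cR_n$, $n\geq2$. Each of the maps $k_0,\dots,k_n:Z\to V$ is dominant. If $n\geq3$, so are $(k_1,k_2):Z\to V^2$ and $k_J:Z\to\GG$ for $2\leq|J|\leq n-1$.
\end{lemma}

\begin{proof}
As a hypersurface in $V^n$, $Z$ has dimension $2n-1$. Let $\Sigma_r(p)$ be the set of $r$-tuples with sum $p$, where each entry is taken from a specified one of the surfaces $\pm V$. By irreducibility and the absence of translation symmetry, $\dim\Sigma_2(p)\leq1$ except for at most one $p$, where the dimension is $2$. For $r\geq3$, projecting to the last $r-2$ entries gives
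\[
\dim\Sigma_r(p)\leq\max\{2(r-2)+1,\ 2(r-3)+2\}=2r-3 .
\]
Regard $\cR_n$ as $\Sigma_{n+1}(0)$. The fibres of $k_i$, of $(k_1,k_2)$ and of $k_J$ then have dimension at most $2n-3$, $2n-5$ and $2n-4$ respectively, away from the loci where an exceptional $\Sigma_2(p)$ occurs. These loci have dimension at most $2n-2$, so they do not contain $Z$. The images therefore have dimensions $2$, $4$ and $3$.
\end{proof}

Regard a component $Z$ of the resonance variety for a subset $I$ as a divisor in $V^n$. At its general point, \emph{$P(k_I)$ is the only denominator in \eqref{rec} that vanishes}. For $J\subsetneq I$ this is the lemma. If $j\in J\setminus I$ and $k_J\in V$ identically, then translation by $k_{J\setminus\{j\}}$ preserves $V$. This is impossible, because that sum is not constant. Consequently $S_n$ can have a pole along this divisor only if $S_I$ does.

\medskip
\textbf{Step (2)}: Assume (a), and suppose that $S_n$ has a pole along a component $Z$ of $\cR_n$ with $n\geq3$. Near a general point of $Z$, lift each $k_i$ to $\tilde V_0$. For $2\leq|J|<n$, the sum $k_J$ is general in $\GG$, so $\tilde k_J\notin\tilde V$. By (E3), the total sum $\sum\tilde k_i$ must then lie in $\tilde V$ along $Z$. Over a general point of $V$, the variety $\tilde V$ is a finite union of graphs. Taking the component of $\omega$ given by (E2), we obtain local branches with
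\[
\omega_1(k_1)+\dots+\omega_n(k_n)=\omega_0(k_0)\quad\text{on }Z .
\]

Let $T_i$ be the tangent plane to $V$ at $k_i$. Since $(k_1,k_2)$ is general, $T_1+T_2=\CC^3$. So the map $\bigoplus_{i=0}^nT_i\to\CC^3$ given by $v_1+\dots+v_n-v_0$ is onto, and its kernel is the tangent space to $Z$. The differential of the relation above vanishes on this kernel. Hence there is a covector $\xi$ with $\xi|_{T_i}=d\omega_i$ for all $i$. In particular the affine lines
\[
L_i(k_i)=\{\xi:\ \xi|_{T_i}=d\omega_i\},\qquad i=1,2,
\]
meet for all $(k_1,k_2)$ in an open subset of $V^2$.

The line $L_i$ has direction $\nu_i=dP(k_i)$ and moment $m_i=\xi\times\nu_i$, for any $\xi\in L_i$. Incidence gives $\nu_1\cdot m_2+\nu_2\cdot m_1=0$. Choosing three points $k_2$ with independent $\nu_2$, we find that $m_1=A\nu_1$ for a constant matrix $A$. The directions $\nu_1$ fill an open set and $\nu_1\cdot A\nu_1=0$, so $A$ is skew and $m_1=\xi_0\times\nu_1$ for a constant $\xi_0$. Thus $\xi_0$ lies on every line $L_1(k_1)$. This says that $\omega_1$ is affine, contrary to (E2). Therefore (a) implies (b).

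\subsection{The spectral curve}

From now on we assume (b). Let $\cZ\subset V^2$ be the union of the components of $\cR_2$ along which $S_2$ has a pole. It is symmetric in $k_1,k_2$. By Step (1) and (b), the only polar divisors of $S_n$ are given by $(k_i,k_j)\in\cZ$.

If $\cZ$ is empty, then $S_n$ is regular at the general point of every divisor of $V^n$. Since $V^n$ is a complete intersection, it is Cohen--Macaulay, so $S_n$ is regular everywhere. The equation is then formally linearisable. We assume from now on that $\cZ$ is not empty.

At a general point of $\cZ$ we have $T_0\neq T_1$. Otherwise the Gauss map would be constant along the curve traced by $k_0$ when $k_1$ is fixed. So $\chi=P(k_1+k_2)$ has a simple zero along $\cZ$. The singular terms of \eqref{rec} are those in which $1$ and $2$ lie in the same block. Induction shows that the pole of $S_n$ is at most simple, and that
\begin{equation}\label{factor}
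\chi S_n=(\chi S_2)(k_1,k_2)\;S_{n-1}(k_1+k_2,k_3,\dots,k_n)\quad\text{on }\cZ\times V^{n-2}.
\end{equation}

\medskip
\textbf{Step (3)}: The case $n=3$ of \eqref{factor} determines the shape of $V$.

\begin{proposition}\label{prop:curve}
There is an irreducible curve $\Gamma\subset\GG$ such that $V$ is the closure of $\Gamma-\Gamma$, and $\cZ$ is the closure of the set of pairs $(a-b,\,b-c)$ and $(b-c,\,a-b)$ with $a,b,c\in\Gamma$. The map $(a,b)\mapsto a-b$ from $\Gamma\times\Gamma$ to $V$ is birational, unless $\Gamma$ can be translated so that $\Gamma=-\Gamma$. In that case its general fibre is $\{(a,b),(-b,-a)\}$.
\end{proposition}

\begin{proof}
For general $k\in V$, the set $\cC(k)=\{k':(k,k')\in\cZ\}$ is a curve, and $S_2(k,\cdot)$ has a pole along each of its irreducible components. Locally we label these components $\cC_1(k),\dots,\cC_r(k)$, so that they depend holomorphically on $k$ as points of a Chow variety. None of them is constant, by Lemma \ref{lem:dim}. Let $(k_1,k_2)$ be a general point of a component $Z$ of $\cZ$, and let $k_0=k_1+k_2$.

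\emph{The inclusion.} We claim that
\begin{equation}\label{incl}
\cC(k_0)\subset\cC(k_1)\cup\cC(k_2).
\end{equation}
If not, there is a smooth point $k_3$ of $V$ which lies on the left hand side only. No polar divisor of $\chi S_3$ passes through the smooth point $(k_1,k_2,k_3)$ of $V^3$, so $\chi S_3$ is holomorphic there. By \eqref{factor}, $S_2(k_0,\cdot)$ is then holomorphic at $k_3$, a contradiction.

\emph{Foliations.} By \eqref{incl}, each $\cC_i(k_0)$ is equal, identically near our point of $Z$, to some $\cC_j(k_1)$ or to some $\cC_j(k_2)$. So $\cC_i$ is constant along the curves traced by $k_0$ with $k_1$ fixed, or along those traced with $k_2$ fixed. The map $\cC_i$ therefore has rank one, and its level curves form a foliation $\cF_i$ near a general point of $V$.

Let $A$ be the germ traced by $k_1$ in $Z$ with $k_2$ fixed, and $B$ the germ traced by $k_2$ with $k_1$ fixed. Then $B\subset\cC_j(k_1)$ for some $j$. This curve does not change when $k_1$ moves along its leaf of $\cF_j$. So that leaf is $A$, and $A\times B\subset Z$. By symmetry $B$ is also a leaf of one of the foliations. Thus $Z$ is locally a union of products $A_b\times B_b$, depending on one parameter $b$.

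\emph{The net.} If the tangents to $A_b$ and $B_b$ were always parallel, these curves would be straight, which is excluded. So $A_b+B_b$ is an open piece of $V$. The mixed derivative of this parametrisation vanishes, so its two coordinate directions are conjugate for the second fundamental form. As we have seen, each $\cF_i$ has one of these two directions at $k_0$. The second fundamental form is nondegenerate. Hence, at a general point of $V$, the directions of the $\cF_i$ together with their conjugates consist of exactly two directions. We call this pair of foliations \emph{the net}. It depends neither on $b$ nor on $Z$.

Fix one value of $b$, and use it to write $k_0=\gamma_1(a)-\gamma_3(c)$, where $\gamma_1$ and $-\gamma_3$ parametrise $A_b$ and $B_b$. Then $(a,b,c)$ are local coordinates on $Z$. For every $b$, the curves $k_1+B_b$ and $A_b+k_2$ are leaves of the net, so they are the lines of constant $a$ and of constant $c$. Hence $k_1$ is independent of $c$ and $k_2$ is independent of $a$. It follows that $\gamma_1(a)-k_1=k_2+\gamma_3(c)$ depends only on $b$. Calling it $\gamma_2(b)$, we have
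\[
k_1=\gamma_1(a)-\gamma_2(b),\qquad k_2=\gamma_2(b)-\gamma_3(c),\qquad k_0=\gamma_1(a)-\gamma_3(c).
\]
In the first two parametrisations the coordinate lines are again conjugate, and those with constant $b$ are leaves of some $\cF_j$. So all three parametrisations have the net as their coordinate lines.

\emph{One curve.} Up to sign and translation, each $\gamma_i$ is traced along a fibre of one of the maps $Z\to V$, so its Zariski closure $\Gamma_i$ is an irreducible curve. By analytic continuation, the three difference maps still send coordinate lines to the net at general points of $\Gamma_1\times\Gamma_2$, $\Gamma_2\times\Gamma_3$ and $\Gamma_1\times\Gamma_3$. Consider the closures of the two leaves through a general point of $V$, up to translation. This unordered pair is equal to each of
\[
\{\Gamma_1,-\Gamma_2\},\qquad\{\Gamma_2,-\Gamma_3\},\qquad\{\Gamma_1,-\Gamma_3\}.
\]
Hence $\Gamma_1=\Gamma+p$ and $\Gamma_3=\Gamma+q$, where $\Gamma=\Gamma_2$. Now $V$ is the translate of the closure of $\Gamma-\Gamma$ by each of $p$, $-q$ and $p-q$. As $V$ has no translation symmetry, $p=q=0$. This describes $Z$. Any other component of $\cZ$ has the same net, so it gives a translate of $\Gamma$ or of $-\Gamma$. It is therefore $Z$ or the transpose of $Z$.

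Finally, each preimage $(a,b)$ of a general point of $V$ selects one of the two leaves through it, namely the one on which $a$ varies. This leaf has closure $\Gamma-b$. It determines $b$, since a translation preserving $\Gamma$ preserves $V$. So there are at most two preimages. If there is a second one $(a',b')$, then $\Gamma-b'=a-\Gamma$, and a translate of $\Gamma$ is symmetric. Conversely, if $\Gamma=-\Gamma$ then $(-b,-a)$ is a second preimage.
\end{proof}

We now let $\Gamma$ denote the normalisation of this curve, with its map $\gamma$ to $\GG$, and we remove finitely many points from it whenever convenient. In the symmetric case, $a\mapsto a^*$ is the involution induced by $-1$. Choose a nonconstant function $x$ on $\Gamma$, odd in the symmetric case, and write $\gamma'=d\gamma/dx$.

Pull $S_n$ back to $(\Gamma\times\Gamma)^n$. The only curve contracted by $\Gamma\times\Gamma\to V$ is $\Delta$, because $\gamma(\Gamma)$ has no translation symmetry. So the possible poles of $S_n$ are the simple poles along $b_i=a_j$ for $i\neq j$, their images under the maps $\iota_i$ in the symmetric case, and poles along $\Delta_i=\{a_i=b_i\}$.

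At a general point $a_1=b_1=y$ of $\Delta_1$ we have $k_1=0$. The only denominators that vanish there are the $P(k_1+k_i)$, and their zeros are simple. Induction in \eqref{rec} shows that the pole of $S_n$ is at most simple, with
\begin{equation}\label{soft}
x_{a_1b_1}S_n\big|_{\Delta_1}=\sum_{i=2}^nR(y;k_i)\,S_{n-1}(k_2,\dots,k_n),\qquad R(y;k)=-\frac{F_2(0,k)}{dP_k(\gamma'(y))}.
\end{equation}
The same induction shows that if $R=0$ and $S_2|_{\Delta_1}$ is independent of $y$, then so is every $S_n|_{\Delta_1}$.

\subsection{The three types}

\textbf{Step (4)}: Define the \emph{vertex} $W$, a nonzero rational function on $\Gamma^3$, by
\[
W(a,b,c)=x_{bb'}\,S_2\big((a,b),(b',c)\big)\big|_{b'=b}.
\]

\begin{proposition}\label{prop:vertex}
There is a rational function $f$ such that
\begin{equation}\label{vertex}
W(a,b,c)=\kappa(b)\,\frac{f(a,c)}{f(a,b)f(b,c)}.
\end{equation}
If $\Gamma$ is not symmetric, $\kappa=1$ as in type A. If it is symmetric, then $f\circ\iota=\theta f$, with $(\theta,\kappa)$ as in type B or type C.
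\end{proposition}

\begin{proof}
Consider $S_3((a,b),(b',c),(c',d))$ near a general point with $b=b'$ and $c=c'$. No other polar divisor passes through this point, so $x_{bb'}x_{cc'}S_3$ is holomorphic there. We compute its value from \eqref{factor} in the two possible orders:
\[
W(a,b,c)\,W(a,c,d)=W(b,c,d)\,W(a,b,d).
\]
Fix a general $d$ and put $f(a,b)=1/W(a,b,d)$. This gives \eqref{vertex} with $\kappa=1$.

In the symmetric case $S_2((a,b),(b',c))=S_2((c^*,b'^*),(b^*,a^*))$. Since $x$ is odd,
\begin{equation}\label{Wsym}
W(a,b,c)=W(c^*,b^*,a^*).
\end{equation}
So $r=(f\circ\iota)/f$ satisfies $r(a,c)=r(a,b)r(b,c)$, which means that $r(a,b)=g(a)/g(b)$ for a rational function $g$. From $r\cdot(r\circ\iota)=1$ we get $g(a^*)=\theta g(a)$ with a constant $\theta=\pm1$. Replace $f(a,b)$ by $g(a)f(a,b)$. Then $f\circ\iota=\theta f$, and \eqref{vertex} holds with $g$ in place of $\kappa$.

We may still multiply $f(a,b)$ by $h(a)h(b^*)$, which multiplies $g(b)$ by $h(b)h(b^*)$. By Tsen's theorem, the norm map of a finite extension of complex function fields in one variable is surjective \cite[Ch.~X, \S7]{Se}. So $h(b)h(b^*)$ can be any nonzero even function, and we can arrange that $g=1$ if $\theta=1$ and $g=x$ if $\theta=-1$.
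\end{proof}

The poles of $W$ lie on the traces of the other polar divisors of $S_2$. They are therefore at most simple, and lie on
\begin{equation}\label{Wpoles}
a=b,\quad b=c,\quad a=c,\qquad\text{and in types B and C also}\quad a=b^*,\quad c=b^* .
\end{equation}
Solve \eqref{vertex} for $f(a,c)$, with $b$ fixed and general. After removing finitely many points from $\Gamma$, we see that $f$ is regular off $\Delta$, and that its order $j$ along $\Delta$ satisfies $j\geq-1$.

\begin{lemma}\label{lem:soft}
If $j\leq0$, then $S_n$ is regular along $\Delta_1$. If $j=-1$, then $S_n|_{\Delta_1}$ does not depend on the point $a_1=b_1=y$, and $f(a,b)/K(b,a)$ is constant on $\Delta$ for any kernel $K$.
\end{lemma}

\begin{proof}
By \eqref{vertex}, $W$ has order $-j$ along $a=b$ and along $b=c$. Let $j\leq0$. Near a general point with $a_1=b_1=a_2$, the function $x_{a_1b_1}x_{b_1a_2}S_2$ is holomorphic. On $b_1=a_2$ it equals $x_{a_1b_1}W$, so it vanishes on $a_1=b_1=a_2$. Hence $R(y;k_2)$ has no pole at $y=a_2$. But $\gamma'(a_2)$ is tangent to $V$ at $k_2$, so the denominator in \eqref{soft} vanishes there. Therefore $F_2(0,\cdot)=0$ on $V$, and $R=0$.

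Let $j=-1$. We now have
\[
S_2\big|_{\Delta_1}=-\frac{\ell(\gamma'(y))}{dP_{k_2}(\gamma'(y))},
\]
where $\ell$ is the differential of $F_2(\cdot,k_2)$ at $0$. Since $W$ vanishes on $a=b$ and on $b=c$, this function has no pole at $y=a_2$ or at $y=b_2$. So $\ell$ vanishes on $\gamma'(a_2)$ and $\gamma'(b_2)$, which span the kernel of $dP_{k_2}$. The quotient is therefore independent of $y$, and the same follows for $S_n|_{\Delta_1}$.

Finally, let $\delta(a)$ be the value of $f(a,b)/K(b,a)$ at $b=a$. The function
\[
\frac{f(a_1,b_1)f(a_2,b_2)\,S_2}{K(b_1,a_2)K(b_2,a_1)}
\]
is holomorphic near a general point with $b_1=a_2$ and $b_2=a_1$. Imposing these two conditions in the two possible orders and using \eqref{vertex} gives $\delta(a_1)=\delta(a_2)$.
\end{proof}

\subsection{Reconstruction of the field}

\textbf{Step (5)}: Fix a kernel $K$. We call a sequence of symmetric rational functions $G_n$ on $(\Gamma\times\Gamma)^n$, $n\geq1$, \emph{admissible} if it has the following properties.
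\begin{itemize}
\item[(A1)] In types B and C, $G_n\circ\iota_i=\theta G_n$.
\item[(A2)] The poles of $G_n$ are at most simple, and lie on the divisors $b_i=a_l$ (including $i=l$) and their mirror images.
\item[(A3)] On $b_1=a_2$ we have $x_{b_1a_2}G_n=\kappa(b_1)\,G_{n-1}((a_1,b_2),(a_3,b_3),\dots)$.
\item[(A4)] The restriction of $G_n/K(b_1,a_1)$ to $\Delta_1$ does not depend on the point $a_1=b_1$.
\end{itemize}
We identify a sequence with the field $\sum_IG_Ie_I$. A product of admissible fields is admissible. Indeed, in each term of $\sum_JG_JG'_{I\setminus J}$ every wave occurs in only one factor, and a pole at $b_1=a_2$ requires waves $1$ and $2$ to lie in the same factor.

The KP fields are admissible by \eqref{chains}. For (A3), the singular terms are those in which wave $1$ is followed by wave $2$. In types B and C there are also those in which the mirror of $2$ is followed by the mirror of $1$. Since $K(a_2^*,b_1^*)=\theta K(b_1,a_2)$, these supply the mirror of $(a_1,b_2)$ with the correct sign.

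The sequence $G_n=S_n\prod_if(a_i,b_i)$ is admissible too. Properties (A1) and (A3) follow from \eqref{factor} and Proposition \ref{prop:vertex}. If $j\geq1$, the zero of $f$ cancels the pole \eqref{soft}. If $j\leq0$, Lemma \ref{lem:soft} applies. In both cases we obtain (A2) and (A4). The next lemma therefore gives \eqref{subst}.

\begin{lemma}
Every admissible field is a formal power series in the KP fields.
\end{lemma}

\begin{proof}
Let $H$ be the space of functions on $\Gamma\times\Gamma$ spanned by $K(b,a)$ and the regular functions. In types B and C, keep only the part on which $\iota$ acts by $\theta$. By \eqref{chains}, $H$ is spanned by the first coefficients of the KP fields.

Suppose that $G$ is admissible and that $G_1=\dots=G_{n-1}=0$. By (A1)--(A3), the only poles of $G_n$ are simple poles along the $\Delta_i$. Since $\Gamma$ is affine, $G_n$ is a finite sum of products of functions of single waves, each with at most a simple pole on $\Delta$. By (A1) and (A4), it is a symmetric element of $H^{\otimes n}$. So it is the $n$th coefficient of a homogeneous polynomial of degree $n$ in the KP fields. Subtracting this polynomial leaves an admissible field whose first $n$ coefficients vanish, and we continue by induction.
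\end{proof}

Thus (b) implies (c). Conversely, assume (c). Then on any polar divisor of $S_n$, either some $k_i+k_l$ lies in $V$ or some $k_i$ fails to be general. By Lemma \ref{lem:dim}, no component of $\cR_n$ with $n\geq3$ is of this kind. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Closed formulas for tame equations}\label{sec:tame}

Property (b) is invariant under formal local changes of the field, so some series $\Phi$ is unavoidable in Theorem \ref{thm:main}. We now impose a condition which removes this freedom, up to point transformations.

\subsection{Tame equations and Miwa differences}

Let $\cT$ be the span of all translates $P(\cdot+p)$, $p\in\GG$. If $P=\sum_\nu z^\nu P_\nu$, with $P_\nu$ polynomial in the continuous components, then $\cT$ is spanned by the products of $z^\nu$ with the partial derivatives of $P_\nu$ of all orders. We call \eqref{eq} \emph{tame} if its nonlinear part is a convergent power series $F(Q_1(\partial)u,\dots,Q_r(\partial)u)$ with $Q_i\in\cT$. An analytic lattice equation is tame if every point of its stencil occurs in its linear part.

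For the standard kernels \eqref{standard}, let $\alpha,\beta$ be nonzero polynomials of degree at most one in one variable. In types B and C we require $\beta(x)=\alpha(-x)$. The associated \emph{Miwa difference} $\nabla$ is defined as follows. If $\alpha,\beta$ are not proportional, then $\nabla=T-1$, where $T$ is the shift
\[
e_i\mapsto\frac{\alpha(a_i)\beta(b_i)}{\beta(a_i)\alpha(b_i)}\,e_i .
\]
If they are proportional, $\nabla$ is the derivation with $\nabla e_i=(a_i-b_i)e_i/(\beta(a_i)\alpha(b_i))$. In both cases $\nabla e_i$ is a nonzero constant multiple of this last expression.

\begin{theorem}\label{thm:tame}
Let \eqref{eq} be dispersive and tame. Suppose that it admits an extra time, or just that it has property {\rm(b)}. Then, after normalising the amplitudes, its multi-wave solutions are $u=\varphi(w)$. Here $\varphi$ is a convergent series with $\varphi(0)=0\neq\varphi'(0)$, and $w$ is one of the following:
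\begin{enumerate}
\item a solution of the linear equation $P(\partial)w=0$;
\item $\log\tau$, $\nabla_1\log\tau$ or $\nabla_1\nabla_2\log\tau$, for the standard KP hierarchy;
\item $\log\tau$ or $\nabla_1\log\tau$, for the standard BKP or CKP hierarchy;
\item $\log\tau$ for a hierarchy of type B on an elliptic curve, whose involution is a translation.
\end{enumerate}
With complex numbers in place of the $\varepsilon_i$, the same formula gives exact solutions wherever the $e_i$ are small.
\end{theorem}

\subsection{Derivation of the list}

\textbf{Step (1)}: \emph{There are no poles at infinity.} Let $k_1(s)$ be a meromorphic arc in $V$ which does not tend to $0$ as $s\to0$. We claim that $S_n$ stays bounded along it, for general $k_2,\dots,k_n$.

Let $\mathrm{ev}_k\in\cT^*$ be evaluation at $k$, and choose $\mu$ so that $s^{-\mu}\mathrm{ev}_{k_1(s)}$ has a nonzero limit $\ell$. Let $1\in I$. As functions of $k_1$, the symbols $F_r$ in \eqref{rec} belong to $\cT$, so they are $O(s^\mu)$. By induction it suffices to show that $P(k_I)$ has order exactly $\mu$. This means that the function $q(p)=\ell(P(\cdot+p))$ is nonzero at $p=k_{I\setminus\{1\}}$.

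The function $q$ is a nonzero element of $\cT$. If $|I|\geq3$, then $p$ is general in $\GG$ and we are done. If $|I|=2$, then $p$ is general in $V$, and failure would mean that $P$ divides $q$. Comparing degrees, $q$ would be a constant multiple of $P$, so $\ell$ would be proportional to $\mathrm{ev}_0$. Now $k\mapsto[\mathrm{ev}_k]$ is an orbit map for the action of $\GG$ on $\PP(\cT^*)$. The stabiliser is trivial because $V$ has no translation symmetry, so this map is an isomorphism onto its image. Hence $k_1(s)$ would tend to $0$, and the claim follows.

If the equation is formally linearisable, the claim shows that $S_n$ has no poles on $Y^n$, where $Y$ is a smooth projective model of $V$. So $S_n$ is constant, which is case 1. Otherwise let $\bar\Gamma$ be the smooth completion of $\Gamma$. The claim shows that $S_n$ has no pole along $a_i=p$ or $b_i=p$ for any $p\in\bar\Gamma$. Therefore $W\,\partial/\partial x(b)$, regarded as a vector field in $b$, has only the poles \eqref{Wpoles} on all of $\bar\Gamma^3$.

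\medskip
\textbf{Step (2)}: \emph{The divisor of $f$.} Let $\Delta^*=\{a=b^*\}$. By \eqref{vertex} and \eqref{Wpoles},
\begin{equation}\label{divf}
\operatorname{div}f=j\Delta+m\Delta^*+\text{vertical and horizontal curves},\qquad j\in\{-1,0,1\},\quad m\in\{0,1\}.
\end{equation}
In type A we have $m=0$. In the other types $\Delta^*$ is the fixed curve of $\iota$, so $\theta=(-1)^m$. Thus $m=1$ exactly in type B.

We show that $j=1$ occurs only in type A. Let $\eta(a)$ be the value of $\kappa(a)x_{ab}/f(a,b)$ at $b=a$, and let $k=\gamma(a)-\gamma(b)$. Computing double residues of $S_2$ from \eqref{vertex}, we find that
\begin{equation}\label{Rres}
R(y;k)\sim\frac{\eta(a)}{x_{ya}}\ \text{ at }y=a,\qquad R(y;k)\sim-\frac{\eta(b)}{x_{yb}}\ \text{ at }y=b .
\end{equation}
By \eqref{soft}, $R(y;k)=r(a,b)/\det(\gamma'(a),\gamma'(b),\gamma'(y))$ for some function $r$, which is nonzero. Hence
\[
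r=\eta(a)\det\big(\gamma'(a),\gamma'(b),\gamma''(a)\big)=-\eta(b)\det\big(\gamma'(a),\gamma'(b),\gamma''(b)\big).
\]
In types B and C, the functions $\eta$ and $\gamma'$ are even and $\gamma''$ is odd. Replacing $a$ by $a^*$ changes the sign of one of these expressions but not of the other, a contradiction.

\medskip
\textbf{Step (3)}: \emph{The genus.} By \eqref{divf}, the correspondence $j\Delta+m\Delta^*$ induces the zero endomorphism of the Jacobian of $\bar\Gamma$. If exactly one of $j,m$ is nonzero, the genus is zero. If $(j,m)=(-1,1)$, the involution acts trivially on the Jacobian. Then the genus is zero, or it is one and the involution is a translation.

It remains to consider $j=m=0$. Then $f=g(a)h(b)$, so $W\,\partial/\partial x(b)$ is a nonzero holomorphic vector field $X(b)$ on $\bar\Gamma$, and the genus is at most one. Suppose that it is one. As a one-form in $b_1$, the quotient $S_2/X(b_1)$ has residue $1$ at $a_2$, and in type C also residue $1$ at $b_2^*$. By Lemma \ref{lem:soft} it has no other pole. This contradicts the residue theorem, so the genus is zero.

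\medskip
\textbf{Step (4)}: \emph{A model field.} We construct a field $w$ from the list whose coefficients $G^w_n$ satisfy (A3), and whose normalised coefficients
\[
S^w_n=G^w_n\Big/\prod_iG^w_1(a_i,b_i)
\]
have vertex $W$, have no poles other than those allowed for $S_n$, and satisfy \eqref{soft} with the same $R$.

In genus zero we take $x$ to be a global coordinate. Put $s=j+1$ and $\psi(a,b)=(a-b)^j(a+b)^m$. By \eqref{divf}, $f=\psi\,g(a)h(b)$, and so
\[
W=\rho(b)\,\frac{\psi(a,c)}{\psi(a,b)\psi(b,c)}.
\]
By Step (1), $\rho$ is a polynomial of degree at most $2s+2m$. In types B and C it has parity $(-1)^m$, by \eqref{Wsym}. Up to a constant we can therefore write $\rho(b)=b^m\prod_{l=1}^s\alpha_l(b)\beta_l(b)$, where each pair $(\alpha_l,\beta_l)$ defines a Miwa difference $\nabla_l$. Let $w=\nabla_1\cdots\nabla_s\log\tau$, with the standard kernel.

Each $\nabla_l$ multiplies the $n$th coefficient by $N_l/\prod_i\beta_l(a_i)\alpha_l(b_i)$, where $N_l$ is a polynomial of degree at most one in each variable. This multiplier is invariant under the $\iota_i$ in types B and C. On $b_1=a_2$ it becomes the multiplier for the merged wave, so (A1) and (A3) are preserved. The coefficient $G^w_1$ is a constant multiple of $\psi/\prod_l\beta_l(a)\alpha_l(b)$. Hence the vertex of $S^w$ is $W$, once $w$ is multiplied by a suitable constant.

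The factors $\beta_l(a_i)\alpha_l(b_i)$ cancel in $S^w_n$. In type B, $G^w_n$ vanishes on $a_i=-b_i$ by (A1), which cancels the zero of $\psi$ there. As $a_i$ or $b_i$ tends to infinity, $S^w_n$ has degree at most $(m-1)+s-(j+m)=0$. So no new poles appear. If $j\leq0$, then $S_n^w$ is regular along $\Delta_i$, as is $S_n$.

If $j=1$ we are in type A, where
\[
K(b,y)K(y,a)=K(b,a)\Big(\frac1{y-a}-\frac1{y-b}\Big).
\]
Inserting this in \eqref{chains} shows that $S^w$ satisfies the first equation in \eqref{soft}, with $R^w(y;k)$ equal to a function of $y$ times $(a-b)/((y-a)(y-b))$. As functions of $y$, both $R$ and $R^w$ have simple poles at $a$ and $b$, and all their other zeros and poles are independent of $k$. For $R$, the statement on poles follows from the list of poles of $S_2$, and the statement on zeros from its formula in \eqref{soft}. So $R/R^w$ is a function of $y$ times a function of $k$. It equals $1$ at $y=a$ and at $y=b$, because the residues \eqref{Rres} are determined by $W$. Hence $R=R^w$.

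In genus one we have $(j,m)=(-1,1)$. By Lemma \ref{lem:soft}, a constant multiple of $f(a,b)$ is a kernel $K(b,a)$. We take $w$ to be the multiple of its $\log\tau$ with vertex $W$. Each variable occurs once in each cyclic product in \eqref{chains}, and once in $\prod_if(a_i,b_i)$. Since $f\circ\iota=-f$, the vertical and horizontal zeros and poles of $f$ cancel in $S^w_n$, for mirrored waves as well. The zero on $\Delta^*$ cancels by (A1), and $S_n^w$ is regular along $\Delta_i$.

\medskip
\textbf{Step (5)}: \emph{The point transformation.} Suppose that a polynomial $\varphi(w)=w+\dots$ has normalised coefficients $S'_l$ with $S'_l=S_l$ for $l<n$. The relations \eqref{factor} and \eqref{soft}, with the given $W$ and $R$, are preserved under products of fields. So $S'_n$ and $S_n$ have the same residues along all their possible poles. Their difference is regular on $\bar\Gamma^{2n}$, hence constant, and we remove it by adding a multiple of $w^n$ to $\varphi$. By induction $u=\varphi(w)$ for a formal series $\varphi$.

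The multilinear coefficients of $E[\varphi(w)]$ vanish, and \eqref{chains} stays regular when general waves coincide. By polarisation, $\varphi(w)$ is a formal solution also when the amplitudes are not nilpotent. In particular, one wave gives a formal solution $u=\sum_{n\geq1}u_ne^n$ with $e=\varepsilon e^{k\cdot t}$.

Choose $k\in V$ so that the moduli $|z^\nu|$ of the monomials in $P$ are distinct, and so that the top degree part of each $P_\nu$ is nonzero at $k$. This is possible because $V$ is not ruled. For large $n$ one term then dominates $P(nk)$. So $|P(nk)|$ has an exponential lower bound, and $|Q_i(nk)|\leq C|P(nk)|$ for $n\geq n_0$. The equation reads $P(nk)u_n=-[F(v)]_n$, where $v_i=Q_i(\partial)u$ and $[\cdot]_n$ is the coefficient of $e^n$. Thus each $v_i$ is majorised by the solution of
\[
Y=C'(e+\dots+e^{n_0})+C\hat F(Y,\dots,Y),
\]
where $C'$ is large and $\hat F$ is obtained from $F$ by taking moduli of the coefficients. This solution is analytic by the implicit function theorem. So $u$ converges. For one wave, $w$ is an invertible analytic function of $e$, so $\varphi$ converges. The same argument applies in case 1. This proves Theorem \ref{thm:tame}.\qed

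\subsection{Example: the KP three-form}

With subscripts denoting derivatives, let
\[
E=u_{1111}+6u_{11}^2+3u_{22}-4u_{13},\qquad E'=u_{11112}+u_{222}-2u_{114}+8u_{11}u_{112}+4u_{12}u_{111}.
\]
Integration by parts shows that $EE'$ is a divergence, so it is the coefficient of $dL$ for a three-form $L$; compare \cite{SNC1}. Writing $k=(p,q,r)$, we have $P=p^4+3q^2-4pr$. This is irreducible, and all lines in $V$ lie in $p=0$. The curve is $\gamma(a)=(a,a^2,a^3)$, and $E'$ gives $\omega=a^4-b^4$. So Proposition \ref{prop:sources} provides an extra time. The equation is tame because $p^2\in\cT$. One finds
\[
S_2=\frac{(a_1-b_1)(a_2-b_2)}{(a_1-b_2)(b_1-a_2)},\qquad f=\frac1{a-b},
\]
so that $j=-1$ and $u=\log\tau$. The equations satisfied by $u_1$ and $u_{11}$ are potential KP and KP. They are tame as well, and they realise $j=0$ and $j=1$.

\subsection{Example: lattice equations}

The two-dimensional Toda lattice $u_{12}=e^{u(n+1)}-2e^{u(n)}+e^{u(n-1)}$ is dispersive and tame. Its curve is $\gamma(a)=(a,-1/a,\log a)$, and $u$ is a second difference of $\log\tau$.

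Now let subscripts denote shifts, put $T=e^u$, and consider
\[
c_1T_1T_{23}+c_2T_2T_{13}+c_3T_3T_{12}+c_0TT_{123}=0,\qquad c_0+c_1+c_2+c_3=0 .
\]
For general coefficients this is Miwa's equation, of type B. For $c_0=0$ it is Hirota's equation, of type A. The lattice CKP equation realises type C \cite{FN}. Theorem \ref{thm:tame} says that enlarging the stencil cannot produce a fourth type.

\section{Conclusion and outlook}\label{sec:ccl}

For one-forms, the closure relation allows any family of commuting Hamiltonians \cite{CH}. We have shown that for dispersive scalar three-forms, its double zero form allows only free fields and the three KP hierarchies. The argument explains where their structure comes from. The extra time removes the scattering of four or more waves. The remaining poles can then intersect consistently only if the dispersion surface consists of the chords of a curve. The vertex is a cocycle on triples of points of this curve, and the types A, B and C are its three normal forms.

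Some questions remain open. We have not determined which curves $\gamma$ give an equation of finite order. Systems with several fields, or with reducible symbols, should lead to reducible curves and matrix kernels. Ruled dispersion surfaces include the cones of dispersionless equations, and our argument does not apply to them. It would also be interesting to replace the constant background by an arbitrary solution.

\end{document}
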